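# Inverse-square-root speed limit for frictionless quenches in a one-dimensional Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast a one-dimensional condensate with fixed repulsion can be transferred between the ground states of two harmonic traps, when the only control is a trap frequency bounded by Ω. The analysis concerns the full Gross–Pitaevskii equation and uses no ansatz. There is a threshold fidelity $F_*<1$. Below it, a time $O(\Omega^{-1}\log\Omega)$ suffices. For every fidelity between $F_*$ and one, the minimal time is of exact order $\Omega^{-1/2}$, with or without trap inversion. The best fidelity in a time $L\Omega^{-1/2}$ converges to a scaling function $\Phi(L)$, which we characterize by an averaged control problem.

## I. INTRODUCTION

A Bose–Einstein condensate in a time-dependent harmonic trap evolves self-similarly in the noninteracting and Thomas–Fermi (TF) limits [1,2]. This property underlies shortcuts to adiabaticity (STA) for frictionless expansion [3,4], and their time-optimal versions under a bound on the trap frequency [5–7].

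Between the two limits, the one-dimensional (1D) Gross–Pitaevskii (GP) dynamics is not self-similar. Huang, Malomed and Chen designed smooth and bang-bang protocols from a Gaussian ansatz [8]. Huang, Modugno and Chen then treated arbitrary repulsion with an effective Ermakov-like equation [9]. They found numerical fidelities above 99% for their smooth protocol, and they expected the minimal time to lie between those of the two limits. Related scaling equations have since been applied to anisotropic traps [10,11]. These methods follow only the widths of the cloud, so they do not give the time needed to change its shape as well.

In control theory, Beauchard and Pozzoli used the trap frequency to compress a wave packet and thereby contract time [12]. They obtained small-time approximate controllability of linear Schrödinger equations with a second control potential. Their frequency is unbounded, and they do not estimate a minimal time. Our protocols also rely on compression.

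In this paper, we find the order of the minimal time for the GP equation itself, at any repulsion. We prove a speed limit for all bounded protocols, construct protocols that attain its order at any prescribed fidelity below one, and identify the asymptotically optimal fidelity. In particular, at high fidelity and large Ω the minimal time is much longer than in either limit.

## II. EXACT SCALING APPROACH

In the units of Ref. [9], the normalized wave function obeys

$$i\partial_t\psi=-\tfrac12\partial_x^2\psi+\tfrac12\omega^2(t)x^2\psi+g|\psi|^2\psi,\qquad g>0. \tag{1}$$

It starts in the ground state $\psi_i$ of the trap with frequency 1. The target $\psi_f$ is the ground state for a frequency $\omega_f\ne1$, and the fidelity is $F=|\langle\psi_f,\psi(t_f)\rangle|^2$.

A protocol is a measurable function $\omega^2(t)$ on $[0,t_f]$. For $\Omega\ge2$ we consider two classes:

- *inverting* protocols, with $|\omega^2|\le\Omega^2$, as in Ref. [9];
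- *confining* protocols, with $0\le\omega^2\le\Omega^2$.

All statements hold in each class unless one is specified. Let $F_\Omega(T)$ be the supremum of the fidelity over protocols with $t_f\le T$, and let $T_\Omega(F)=\inf\{T:F_\Omega(T)\ge F\}$.

We write $H=(-\partial_x^2+x^2)/2$, $N(\phi)=|\phi|^2\phi$ and $D_a\phi=a^{-1/2}\phi(x/a)$. Unlabelled norms are $L^2$ norms, and inner products are antilinear in the first slot. The energy space $\Sigma$, with $\|\phi\|_\Sigma^2=\langle\phi,H\phi\rangle$, is an algebra under multiplication.

Let $Q_\gamma$ be the positive normalized minimizer of

$$E_\gamma[\phi]=\langle\phi,H\phi\rangle+\gamma V(\phi),\qquad V(\phi)=\tfrac12\int|\phi|^4dx .$$

It is unique and even, and it solves $HQ+\gamma Q^3=\mu Q$. Then $\psi_i=Q_g$ and $\psi_f=D_\ell Q_{g\ell}$, with $\ell=\omega_f^{-1/2}\neq1$.

Set $\varepsilon=\Omega^{-1/2}$, $\tau=\Omega t$ and $u=\omega^2/\Omega^2$, and solve

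$$z''+u(\tau)z=0,\qquad z(0)=1/\varepsilon,\quad z'(0)=i\varepsilon .$$

The Wronskian $\mathrm{Im}(\bar zz')$ equals one, so $z=re^{i\theta}$ with $d\tau=r^2d\theta$. The width $a=\varepsilon r$ solves the ordinary Ermakov equation, and the propagator of Eq. (1) at $g=0$ is

$$U(t)=e^{i\dot ax^2/2a}D_a\,e^{-i\theta H}.$$

Substituting $\psi=U(t)\chi(\theta)$, which is the lens transformation [2,13], gives the exact equation

$$i\partial_\theta\chi=g\varepsilon\,r\,N_\theta(\chi),\qquad N_\theta(\chi)=e^{i\theta H}N(e^{-i\theta H}\chi). \tag{2}$$

Since $r$ is positive and $C^1$, the usual energy estimate gives a global solution in $\Sigma$. The map $N_\theta$ is $\pi$-periodic, because $e^{-i\pi H}$ is a phase times the parity operator.

The operators $e^{i\alpha}e^{i\beta x^2/2}D_ae^{-i\theta H}$ form a group $G$, the metaplectic group with phases adjoined [14]. Each of its elements is, up to a phase, the operator $U(t)$ associated with some value of $(z,z')$. We define

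$$\mathcal F(\chi)=\sup_{U\in G}|\langle\psi_f,U\chi\rangle|^2,\qquad F_*=\mathcal F(\psi_i).$$

Thus $F_*$ is the best fidelity obtainable from linear motion in arbitrary harmonic traps. Note that $\sqrt{\mathcal F}$ is 1-Lipschitz on $L^2$.

**Theorem 1.** *For all $g>0$ and $\omega_f\ne1$, one has $F_*<1$. There is an absolute constant $C_0$ such that every protocol satisfies*

$$\sqrt F\le\sqrt{F_*}+C_0\,g\sqrt{t_f(1+\Omega t_f)}. \tag{3}$$

**Theorem 2.** *For each $L>0$,*

$$\lim_{\Omega\to\infty}F_\Omega(L\,\Omega^{-1/2})=\Phi(L), \tag{4}$$

*where $\Phi$ is given by Eq. (10) below. The function $\Phi$ is nondecreasing and Lipschitz, with $\Phi(0)=F_*$. For large $L$,*

$$1-\Phi(L)\le\begin{cases}C\,L^{-2/3}(\log L)^2&\text{(inverting)},\\ C\,(\log L)^{-2}&\text{(confining)},\end{cases} \tag{5}$$

*with $C$ depending only on $g$ and $\omega_f$.*

**Corollary.** *If $F<F_*$, then $T_\Omega(F)=O(\Omega^{-1}\log\Omega)$. If $F_*<F<1$, then*

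$$0<L_-\le\liminf_{\Omega\to\infty}\sqrt\Omega\,T_\Omega(F)\le\limsup_{\Omega\to\infty}\sqrt\Omega\,T_\Omega(F)\le L_+<\infty ,$$

*where $L_-=\inf\{L:\Phi(L)\ge F\}$ and $L_+=\inf\{L:\Phi(L)>F\}$. These two numbers coincide except for at most countably many $F$.*

## III. FAST QUENCHES

We first study the classical motion. A *path* $\Gamma$ is any solution $Z=(z,z')$ with Wronskian one and admissible $u$, on a $\tau$-interval of length $|\Gamma|$. Its initial point is arbitrary. Its *weight* is the function on $\mathbb T=\mathbb R/\pi\mathbb Z$ given by

$$W_\Gamma(\theta)=\sum_kr(\theta+k\pi),$$

where the sum runs over the angles visited by the path. In particular, $\|W_\Gamma\|_{L^1}=\int d\tau/r$.

**Lemma 1.** *With absolute constants:*

*(a) The angle $\theta$ increases by at most $|\Gamma|+\pi$ along a path, and*

$$\|W_\Gamma\|^2\le|\Gamma|\,(|\Gamma|/\pi+2)\le(|\Gamma|/\sqrt\pi+\sqrt\pi)^2 .$$

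*(b) Any two points with $|Z|^2\le R$ can be joined by a path with $1/4\le u\le1$ and length at most $C\log R$.*

*(c) If $|Z|^2\ge R\ge8$ along a path, then $\|W_\Gamma\|_{L^1}\le CR^{-1/6}(|\Gamma|+1)$.*

*Proof.* (a) Let $\theta_0$ be the initial angle. The real solution $r\sin(\theta-\theta_0)$ vanishes each time $\theta$ gains $\pi$. Since $u\le1$, Sturm comparison shows that its zeros are at least $\pi$ apart in $\tau$. The angular range is therefore covered by $n\le|\Gamma|/\pi+2$ intervals of length $\pi$. Cauchy–Schwarz gives $\|W_\Gamma\|^2\le n\int r^2d\theta=n|\Gamma|$.

(b) The real and imaginary parts of $Z$ form a matrix in $SL(2,\mathbb R)$. The transfer matrix between the two points has norm at most $R$. By the singular value decomposition, it is a diagonal matrix between two rotations.

Rotations are produced by $u=1$. For $\nu\in[1/2,1]$, a quarter period at $u=\nu^2$ followed by three quarters of a period at $u=1$ produces $\mathrm{diag}(\nu,1/\nu)$. This is the parametric pumping used in Ref. [5], and $O(\log R)$ repetitions suffice.

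(c) Consider a piece of length at most one. Let $\xi$ be $\mathrm{Re}\,z$ or $\mathrm{Im}\,z$, chosen so that $\xi^2+\xi'^2\ge R/2$ at the start of the piece. Write $(\xi,\xi')=\rho(\sin\beta,\cos\beta)$. Gronwall's inequality gives $\rho\ge c\sqrt R$ on the piece.

We have $\beta'=\cos^2\beta+u\sin^2\beta$. Thus $|\beta'|\le1$ everywhere, and $\beta'\ge1/2$ where $|\sin\beta|\le1/2$. For $\delta\le1/2$, the set where $|\sin\beta|\le\delta$ therefore has measure at most $C\delta$. By Cauchy–Schwarz and (a), it contributes at most $C\sqrt\delta$ to $\int d\tau/r$.

Elsewhere $r\ge|\xi|\ge c\delta\sqrt R$. Take $\delta=R^{-1/3}$ and sum over the pieces. ∎

We now turn to the wave function. Mehler's kernel gives $\|e^{-i\theta H}\|_{L^1\to L^\infty}\le(2\pi|\sin\theta|)^{-1/2}$, and hence the standard Strichartz estimate [15]

$$\Big(\int_0^\pi\|e^{-i\theta H}\chi\|_\infty^4\,d\theta\Big)^{1/4}\le C\|\chi\|. \tag{6}$$

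For real $w\in L^2(\mathbb T)$, put

$$X[w](\chi)=\int_{\mathbb T}w(\theta)N_\theta(\chi)\,d\theta .$$

We use Eq. (6), Cauchy–Schwarz, and the inequality

$$\|N(\phi)-N(\tilde\phi)\|\le C\big(\|\phi\|_\infty^2+\|\tilde\phi\|_\infty^2\big)\|\phi-\tilde\phi\|.$$

They show that, on the unit ball of $L^2$,

$$\|X[w](\chi)\|\le C\|w\|,\qquad \|X[w](\chi)-X[w](\tilde\chi)\|\le C\|w\|\,\|\chi-\tilde\chi\|. \tag{7}$$

Moreover, $\theta\mapsto N_\theta(\chi)$ is square integrable. For fixed $\chi$, the linear map $w\mapsto X[w](\chi)$ is therefore Hilbert–Schmidt, and so compact.

**Lemma 2.** *Let a piece $\Gamma$ of a protocol carry $\chi_0$ to $\chi_1$, and set $\Lambda=g\varepsilon[|\Gamma|(|\Gamma|/\pi+2)]^{1/2}$. Then, with an absolute constant,*

$$\|\chi_1-\chi_0\|\le C\Lambda,\qquad\big\|\chi_1-\chi_0+ig\varepsilon X[W_\Gamma](\chi_0)\big\|\le C\Lambda^2. \tag{8}$$

*Proof.* For $\Lambda$ bounded below, both claims follow from normalization, Eq. (7) and Lemma 1(a). We may thus assume that $\Lambda$ is small.

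Let $\phi=e^{-i\theta H}\chi(\theta)$, and take $n$ as in Lemma 1(a). Put $Y=n^{-1/4}\|\phi\|_{L^4_\theta L^\infty_x}$, with the norm taken over an initial segment of $\Gamma$. Since $\int r^2d\theta=|\Gamma|$, Cauchy–Schwarz gives

$$\int g\varepsilon r\,\|N(\phi)\|\,d\theta\le\Lambda Y^2 .$$

Duhamel's formula, Minkowski's inequality and Eq. (6) then give $Y\le C(1+\Lambda Y^2)$. The quantity $Y$ grows continuously from zero with the segment, so $Y\le2C$ throughout. Hence $\|\chi(\theta)-\chi_0\|\le C\Lambda$ on all of $\Gamma$.

The second expression in Eq. (8) is at most

$$\int g\varepsilon r\,\|N_\theta(\chi(\theta))-N_\theta(\chi_0)\|\,d\theta\le C\Lambda\,(Y^2+1)\sup_\theta\|\chi(\theta)-\chi_0\|\le C\Lambda^2 .\qquad∎$$

*Proof of Theorem 1.* For the whole protocol, $|\Gamma|=\Omega t_f$, so $\Lambda^2\le2g^2t_f(1+\Omega t_f)$. The fidelity is at most $\mathcal F(\chi_1)$, and Eq. (3) follows from Lemma 2.

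It remains to show that $F_*<1$. Every element of $G$ can be written as $e^{i\alpha}e^{-i\theta H}D_\lambda e^{-i\theta'H}$. The outer factors range over a strongly compact set, and $D_\lambda\to0$ weakly as $\lambda\to0$ or $\infty$. The supremum defining $F_*$ is therefore attained. If $F_*=1$, we obtain

$$Q_{g\ell}=e^{i\alpha}e^{i\beta x^2/2}D_ae^{-i\theta H}Q_g$$

for some choice of the parameters. Each ground state solves

$$Q''=(x^2-2\mu)Q+2\gamma Q^3, \tag{9}$$

and the comparison principle gives $Q\le Ce^{-x^2/4}$.

Suppose first that $\theta\notin\pi\mathbb Z$. By Mehler's formula and the Gaussian bound, $Q_{g\ell}$ extends to an entire function. Its maximum modulus $M(\rho)$ on $|x|=\rho$ satisfies $\log M(\rho)\le C(1+\rho^2)$. Equation (9) persists in the complex plane, and Cauchy's estimate yields

$$2g\ell\,M(\rho)^3\le2M(\rho+1)+(\rho^2+2\mu)M(\rho).$$

The function $Q_{g\ell}$ is not a polynomial, so $M(\rho)/\rho^2\to\infty$. Hence $M(\rho+1)\ge M(\rho)^2$ for large $\rho$. Then $\log M$ grows exponentially, which is a contradiction.

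Suppose next that $\theta\in\pi\mathbb Z$. Then $e^{-i\theta H}$ acts on $Q_g$ as a phase, and positivity forces $Q_{g\ell}=D_aQ_g$. We compare the two expressions for $Q_{g\ell}''/Q_{g\ell}$ that follow from Eq. (9). Letting $x\to\infty$ gives $a=1$ and equal chemical potentials. The remaining terms give $g\ell=g$, which is again a contradiction. ∎

## IV. AVERAGED DYNAMICS

On the time scale $\Omega^{-1/2}$, the classical motion can make of order $\Omega^{1/2}$ turns, and only its mean weight matters. Call a path a *loop* if $Z$ returns to its initial value up to a sign. Define

$$K=\text{closure in }L^2(\mathbb T)\text{ of }\{W_\Gamma/|\Gamma|:\ \Gamma\text{ a loop}\},\qquad h(f)=\sup_{w\in K}\int_{\mathbb T}fw\,d\theta .$$

The set $K$ depends on the class of protocols, but not on $g$, $\omega_f$ or $\Omega$.

**Lemma 3.** *The set $K$ is convex, invariant under shifts of $\theta$, and contains $0$. Its elements satisfy $\|w\|\le\pi^{-1/2}$. For each real $f\in C(\mathbb T)$ and $\delta>0$, every path satisfies*

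$$\int fW_\Gamma\,d\theta\le(h(f)+\delta)\,|\Gamma|+C_{f,\delta}.$$

*Proof.* Repeating a loop many times and applying Lemma 1(a) gives the norm bound. For convexity, repeat two loops many times in any proportion, and join them into one loop by two fixed paths from Lemma 1(b). Shifts correspond to $z\mapsto e^{i\alpha}z$.

The loops $z=\lambda\cos\tau+i\lambda^{-1}\sin\tau$, $0\le\tau\le\pi$, have $u=1$. By Lemma 1(a) and (c), their weights tend weakly to zero as $\lambda\to\infty$. A closed convex set is weakly closed, so $0\in K$ and $h\ge0$.

For the last claim, choose $R$ so large that $CR^{-1/6}\|f\|_\infty\le\delta$ in Lemma 1(c). If $|Z|^2>R$ on the whole path, that lemma gives the result. Otherwise, cut the path at the first and last times at which $|Z|^2\le R$. The outer pieces contribute at most $\delta(|\Gamma|+2)$. The middle piece closes into a loop after adding a path of length at most $C\log R$. It therefore contributes at most $h(f)|\Gamma|+C_{f,\delta}$. ∎

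We can now define the scaling function:

$$\Phi(L)=\sup_{w:[0,L]\to K}\mathcal F(\chi_w(L)),\qquad i\partial_s\chi_w=gX[w(s)](\chi_w),\quad\chi_w(0)=\psi_i, \tag{10}$$

where $w$ is measurable. For $w$ constant in $s$ and $\theta$, this is the resonant equation of the trapped gas studied by Fennell [16].

The flow conserves the norm. By Eq. (7), it is a globally well-posed ordinary differential equation in $L^2$, with speed at most $Cg$. Thus $\Phi$ is Lipschitz and $\Phi(0)=F_*$. It is nondecreasing because $0\in K$.

Introduce the slow time $s=\varepsilon\tau=\Omega^{1/2}t$. For a protocol of slow duration at most $L$, let $\chi^\varepsilon(s)$ be the solution of Eq. (2). Let $W^\varepsilon(s)$ be $\varepsilon$ times the weight accumulated up to time $s$. Both are held constant after the protocol ends. By Lemma 1(a),

$$\|W^\varepsilon(s)-W^\varepsilon(s')\|\le|s-s'|/\sqrt\pi+\varepsilon\sqrt\pi. \tag{11}$$

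**Lemma 4.** *Let $w:[0,L]\to K$ be measurable. Suppose that, along a sequence $\varepsilon\to0$, $W^\varepsilon(s)\rightharpoonup\int_0^sw$ weakly for every $s$. Then $\chi^\varepsilon(L)\to\chi_w(L)$ in $L^2$.*

*Proof.* Divide $[0,L]$ into steps of length $\eta$, and let $\Delta_jW^\varepsilon$ and $\Delta_jW$ be the increments of $W^\varepsilon$ and $\int_0^s w$ on step $j$. By Eq. (7),

$$\chi_w((j+1)\eta)=\chi_w(j\eta)-igX[\Delta_jW](\chi_w(j\eta))+O(\eta^2).$$

Lemma 2 gives the same formula for $\chi^\varepsilon$, with increment $\Delta_jW^\varepsilon$ and error $O((\eta+\varepsilon)^2)$. The distances $d_j=\|\chi^\varepsilon(j\eta)-\chi_w(j\eta)\|$ therefore obey

$$d_{j+1}\le[1+C(\eta+\varepsilon)]\,d_j+C(\eta+\varepsilon)^2+g\big\|X[\Delta_jW^\varepsilon-\Delta_jW](\chi_w(j\eta))\big\|.$$

At fixed $\eta$, the last term tends to zero by compactness. Iterating gives $\limsup\|\chi^\varepsilon(L)-\chi_w(L)\|\le C_L\eta$, and $\eta$ can be taken arbitrarily small. ∎

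*Proof of Eq. (4).* For the upper bound, take any sequence of protocols with $\varepsilon\to0$ and slow duration at most $L$. By Eq. (11) and a diagonal argument, a subsequence of $W^\varepsilon(s)$ converges weakly for every $s$. The limit is a Lipschitz function $W(s)=\int_0^sw$.

For $s>s'$ and continuous $f$, Lemma 3 gives

$$\int f\,[W(s)-W(s')]\,d\theta\le(s-s')\,h(f).$$

Continuous functions are dense in $L^2(\mathbb T)$, so the Hahn–Banach theorem places every difference quotient of $W$ in $K$. Hence $w(s)\in K$ almost everywhere. By Lemma 4, the upper limit of the fidelities along the subsequence is at most $\mathcal F(\chi_w(L))\le\Phi(L)$.

For the lower bound, fix $w:[0,L]\to K$ and $U\in G$, and divide $[0,L]$ into $M$ equal steps. The average of $w$ over step $j$ lies in $K$. Choose a loop $\Gamma_j$ whose mean weight is within $1/M$ of that average. The protocol has three stages.

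1. Join the initial point $(1/\varepsilon,i\varepsilon)$ to $\Gamma_1$.
2. Repeat each $\Gamma_j$ for a slow time $L/M-O(\varepsilon\log(1/\varepsilon))$, joining successive loops by Lemma 1(b).
3. Join the last loop to a point at which the linear propagator equals $U$ up to a phase.

The initial and final points have $|Z|^2=O(\varepsilon^{-2})$. At fixed $M$, the joins thus take a total slow time $O(\varepsilon\log(1/\varepsilon))$, and the repetition numbers can be chosen to keep the duration below $L$. By Lemma 1(a), the contribution of the joins to $W^\varepsilon$ tends to zero. Consequently,

$$\limsup_{\varepsilon\to0}\ \sup_s\Big\|W^\varepsilon(s)-\int_0^sw\Big\|\le C_L/M .$$

Let $M\to\infty$ slowly enough as $\varepsilon\to0$. By Lemma 4, the fidelity tends to $|\langle\psi_f,U\chi_w(L)\rangle|^2$. Taking the supremum over $w$ and $U$ completes the proof. ∎

## V. SHORTCUTS TO ADIABATICITY

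We now construct weights that carry $\psi_i$ close to the target. The idea is to use a narrow peak in $\theta$ that drifts slowly. The averaged dynamics then imitates an adiabatic GP evolution.

Let $p\ge0$ satisfy $\int_{\mathbb T}p\,d\theta=1$, and suppose that $c_p\,p\in K$ for some $c_p>0$. We measure the width of $p$ by

$$m=\int_{\mathbb T}p(\theta)|\sin\theta|\,d\theta .$$

Let $\gamma(\sigma)$ vary linearly from $g$ to $g\ell$ on $0\le\sigma\le S$, with $S\ge1$. Choose

$$w(s,\theta)=\frac{\kappa\,\gamma(\kappa s)}{g}\,p(\theta-\kappa s),\qquad\kappa=\frac{c_p}{\max(1,\ell)},\qquad L=\frac S\kappa. \tag{12}$$

This weight lies in $K$ by Lemma 3. The function $\phi(\sigma)=e^{-i\sigma H}\chi_w(\sigma/\kappa)$ then solves

$$i\partial_\sigma\phi=H\phi+\gamma(\sigma)X[p](\phi),\qquad\phi(0)=Q_g. \tag{13}$$

If $p$ were a delta function, Eq. (13) would be the GP equation with a slowly varying coupling. Adiabatic theorems for the GP equation with a varying potential are proved in Refs. [17,18]. We need an estimate that is uniform in $p$, and we derive it directly.

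**Lemma 5.** *There is a constant $C$, depending only on $g$ and $\ell$, such that*

$$1-|\langle Q_{g\ell},\phi(S)\rangle|^2\le C\,(m^2+S^{-2}).$$

*Proof.* Dots denote derivatives in $\sigma$.

*Step 1: a priori bounds.* Put

$$V_p(\phi)=\int p(\theta)\,V(e^{-i\theta H}\phi)\,d\theta,\qquad E^p_\gamma[\phi]=\langle\phi,H\phi\rangle+\gamma V_p(\phi).$$

Equation (13) is locally well posed in the algebra $\Sigma$, and $dE^p_\gamma/d\sigma=\dot\gamma V_p$. Since $0\le V_p\le E^p_\gamma/\gamma$, the norm $\|\phi\|_\Sigma$ stays bounded, uniformly in $p$ and $S$.

Consider the form $\int\overline{f_1f_2}\,f_3f_4\,dx$, with each $f_j$ replaced by $e^{-i\theta H}f_j$. It is $\pi$-periodic in $\theta$. Its $\theta$-derivative is at most $C\prod_j\|f_j\|_\Sigma$, because $H$ maps $\Sigma$ to its dual $\Sigma^*$. Its average against $p$ thus differs from its value at $\theta=0$ by at most $Cm\prod_j\|f_j\|_\Sigma$.

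On bounded sets of $\Sigma$, both $V_p-V$ and the map $X[p]-N:\Sigma\to\Sigma^*$ are therefore $O(m)$, with Lipschitz constants $O(m)$.

*Step 2: coercivity.* Write $Q=Q_\gamma$. Up to a global phase, $\phi=Q+v$ with $\langle Q,\phi\rangle\ge0$. Set $d=\|v\|_\Sigma$. Normalization gives $\langle Q,v\rangle=-\|v\|^2/2$. We have the identity

$$E_\gamma[\phi]-E_\gamma[Q]=\langle\phi,(H+\gamma Q^2-\mu)\phi\rangle+\frac\gamma2\int(|\phi|^2-Q^2)^2dx .$$

The positive function $Q$ is the ground state of $H+\gamma Q^2$, whose gap is uniform for $\gamma$ between $g$ and $g\ell$. The right-hand side is thus at least $cd^2$. With Step 1, this gives

$$E^p_\gamma[\phi]-E^p_\gamma[Q]\ge cd^2-Cmd. \tag{14}$$

The operator $\mathcal L=H+3\gamma Q^2-\mu$ is positive definite. By the implicit function theorem, $Q_\gamma$ is smooth in $\gamma$ with values in $\Sigma$. Its derivative $P=\partial_\gamma Q$ satisfies

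$$\langle P,Q\rangle=0,\qquad\mathcal LP=(\partial_\gamma\mu)\,Q-Q^3 .$$

*Step 3: a corrected energy.* Define

$$J=\mathrm{Im}\big(\langle\phi,Q\rangle\langle P,\phi\rangle\big).$$

Up to a constant factor, this is the expectation value of the counterdiabatic generator of Kato and Berry [19,20]. It is invariant under global phases, and $J=O(d)$.

Let $\mathcal R(\phi)=H\phi+\gamma X[p](\phi)-\mu\phi$. By phase invariance, we may differentiate $J$ along $\dot\phi=-i\mathcal R(\phi)$. We use

$$\langle Q,\phi\rangle=1+O(d^2),\qquad\langle P,\phi\rangle=O(d),\qquad\langle Q,\mathcal R(\phi)\rangle=O(d+m).$$

The explicit $\gamma$-derivative of $J$ is $O(d)$, since $Q$, $P$ and $\partial_\gamma P$ are real. Hence

$$\dot J=-\mathrm{Re}\langle P,\mathcal R(\phi)\rangle+O(d^2+md+|\dot\gamma|d).$$

Expanding about $Q$ and using Step 1 gives

$$\mathrm{Re}\langle P,\mathcal R(\phi)-\mathcal R(Q)\rangle=\langle\mathcal LP,\mathrm{Re}\,v\rangle+O(d^2+md)=-\langle Q^3,\mathrm{Re}\,v\rangle+O(d^2+md),$$

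$$V_p(\phi)-V_p(Q)=2\langle Q^3,\mathrm{Re}\,v\rangle+O(d^2+md).$$

Now set $\mathcal E=E^p_\gamma[\phi]-E^p_\gamma[Q]-2\dot\gamma J$. Since $\ddot\gamma=0$ and $\langle P,Q\rangle=0$,

$$\dot{\mathcal E}=\dot\gamma\,\big[V_p(\phi)-V_p(Q)-2\,\mathrm{Re}\langle P,\mathcal R(Q)\rangle-2\dot J\,\big].$$

The terms containing $\langle Q^3,\mathrm{Re}\,v\rangle$ cancel, and so do those containing $\mathcal R(Q)$. Therefore

$$|\dot{\mathcal E}|\le C|\dot\gamma|\,(d^2+m^2+S^{-2}).$$

By Eq. (14), $d^2\le C(\mathcal E+m^2+S^{-2})$ after enlarging the coefficient of $m^2+S^{-2}$; precisely, $\mathcal E\ge cd^2/2-C(m^2+S^{-2})$. Also $\mathcal E(0)=0$ and $\int|\dot\gamma|\,d\sigma=g|\ell-1|$. Gronwall's inequality gives $d^2\le C(m^2+S^{-2})$, which proves the lemma. ∎

The operator $D_\ell e^{-iSH}$ belongs to $G$, so Eq. (12) and Lemma 5 yield

$$1-\Phi\big(S\max(1,\ell)/c_p\big)\le C(m^2+S^{-2}). \tag{15}$$

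*Proof of Eq. (5).* We obtain suitable loops by inverse engineering. Any smooth, positive, $\pi$-periodic function $r(\theta)$ defines a loop of length $\int_0^\pi r^2d\theta$. Its trap is given by Binet's equation,

$$u=b^3\,(b+\partial_\theta^2b),\qquad b=1/r,$$

and the loop is admissible if this $u$ lies in the allowed range.

For inverting protocols, take $A\ge2$, $B=\sqrt{A^2-1}$ and

$$r=\frac{3A}{A-B\cos2\theta},\qquad u=\frac{(A-B\cos2\theta)^3(A+3B\cos2\theta)}{81A^4}. \tag{16}$$

Here $|u|\le32/81$, and the length is $9\pi A^3$. The normalized weight is the Poisson kernel $p=[\pi(A-B\cos2\theta)]^{-1}$, with $c_p=1/(3A^2)$.

Since $A-B\cos2\theta\ge(2A)^{-1}+2B\sin^2\theta$, we have $m\le C(\log A)/A$. Taking $S=A$ in Eq. (15) gives $L=3\max(1,\ell)A^3$ and the first bound in Eq. (5).

For confining protocols, take the loops with $u=1$. They have length $\pi$ and

$$r=(\lambda^{-2}\cos^2\theta+\lambda^2\sin^2\theta)^{-1/2}.$$

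For large $\lambda$, we have $\int r\,d\theta\ge c(\log\lambda)/\lambda$ and $r|\sin\theta|\le1/\lambda$. Thus $c_p\ge c(\log\lambda)/\lambda$ and $m\le C/\log\lambda$. Taking $S=\log\lambda$ gives $L\le C\lambda$, and the second bound follows by monotonicity of $\Phi$. This completes the proof of Theorem 2. ∎

*Proof of the Corollary.* If $F<F_*$, choose $U\in G$ with $|\langle\psi_f,U\psi_i\rangle|^2>F$. Lemma 1(b) realizes $U$, up to a phase, in a time $O(\Omega^{-1}\log\Omega)$. By Lemma 2, $\chi$ changes by only $O(\Omega^{-1/2}\log\Omega)$. The fidelity therefore exceeds $F$ for large $\Omega$.

If $F_*<F<1$, continuity of $\Phi$ gives $L_->0$, and Eq. (5) gives $L_+<\infty$. By Eq. (4), for large $\Omega$ the time $L\Omega^{-1/2}$ is insufficient if $L<L_-$ and sufficient if $L>L_+$. Finally, $L_-<L_+$ only if $\Phi$ equals $F$ on an interval, which can happen for at most countably many $F$. ∎

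## VI. DISCUSSION

The exponent $1/2$ has a simple origin. A trap of frequency Ω holds the cloud at a width of order $\Omega^{-1/2}$, where the interaction acts at a rate of order $g\Omega^{1/2}$. Only the interaction can move the state off its orbit under $G$. Theorem 1 shows that tighter transient focusing cannot improve the order of this rate. Theorem 2 shows that the rate can be used to perform the whole change of shape.

The polynomial protocol of Ref. [9] has $|\omega^2|=O(t_f^{-2})$ as $t_f\to0$. By Eq. (3), the upper limit of its fidelity is then at most $F_*<1$. The same holds for any family of protocols with $\Omega t_f^2\to0$. This includes the time-optimal inverting protocols of the reduced equations in Refs. [8,9], whose duration is $O(1/\Omega)$ because a polynomial protocol of that duration is admissible.

In the noninteracting and TF scaling equations, the polynomial protocol is exact and takes a time $O(1/\Omega)$. The expectation that the minimal time lies between these two limits therefore fails for the GP equation, at every finite $g>0$, once $F>F_*$ and Ω is large.

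This is compatible with the high fidelities reported in Ref. [9], because $F_*$ can be close to one. The gain concerns the residual shape error, which those fast protocols cannot remove.

Several questions remain open here. We have not evaluated $\Phi$ in closed form, and we do not claim that the rates in Eq. (5) are optimal. The borderline cases $F=F_*$ and $F=1$ are not settled. The results are asymptotic in Ω, apart from Theorem 1, and they concern Eq. (1). Applying them to a cigar-shaped trap requires both Ω and the peak interaction energy to remain small compared with the transverse frequency.

## VII. CONCLUSION

For a 1D condensate with any fixed repulsion, the minimal duration of a frictionless quench changes order at a threshold fidelity $F_*<1$. It is $O(\Omega^{-1}\log\Omega)$ below the threshold and of exact order $\Omega^{-1/2}$ between the threshold and one. The upper bound is attained with the trap frequency alone, even if the trap is never inverted. On this time scale, the optimal fidelity converges to the value of the averaged control problem (10).
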